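\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hd}{\mathcal{H}^{N-1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esslimsup}{ess\,lim\,sup}
\DeclareMathOperator*{\essliminf}{ess\,lim\,inf}

\title[Least gradient problem with respect to an arbitrary norm]{Least gradient problem with respect to an arbitrary norm in any dimension}
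\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the least gradient problem for an arbitrary norm $\phi$ on $\R^N$, $N\ge2$, with continuous data on a strictly convex domain. We show that there is always a continuous solution, with a sharp modulus of continuity independent of $\phi$, and that strict convexity of the domain is necessary for this. We give a local condition on the solution which is necessary and sufficient for uniqueness. In particular, solutions are unique for all continuous data if and only if the unit ball of $\phi$ has no face of dimension $N-1$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the anisotropic least gradient problem
\begin{equation}\label{problem}\tag{ALGP}
\min\Big\{\int_\Omega\phi(Du):\quad u\in BV(\Omega),\quad u|_{\partial\Omega}=f\Big\},
\end{equation}
where $\Omega\subset\R^N$, $N\ge2$, is a bounded Lipschitz domain and $\phi$ is any norm. For $N=2$, strictly convex $\Omega$ and continuous $f$, G\'orny \cite{Gor} proved that a solution exists, and that it is unique if the unit ball $B_\phi$ is strictly convex. If $\Omega$ satisfies a uniform convexity condition, he also obtained a solution with an explicit modulus of continuity. His proofs describe planar minimal boundaries by means of line segments.

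We remove the restriction on the dimension and determine exactly when the solution is unique. What matters is whether $B_\phi$ has a \emph{facet}, that is, a face of dimension $N-1$. Only in the plane is the absence of facets the same as strict convexity. Let $\Omega$ be strictly convex and let $f\in C(\partial\Omega)$ have modulus of continuity $\omega$. Our results come in two parts.

(1) If $B_\phi$ has no facets, then Problem \eqref{problem} has exactly one solution. It satisfies
\begin{equation}\label{eq:modulus}
|u(x)-u(y)|\le\omega\big(\sigma(|x-y|)\big)\qquad\text{for }x,y\in\overline\Omega,
\end{equation}
where $\sigma(r)$ is the largest radius of a cap of $\Omega$ of height $r$ (Definition \ref{def:sigma}). Both facts follow from a comparison principle for $BV$ minimizers which holds in every bounded open set. See Theorems \ref{thm:comparison} and \ref{thm:nofacets} and Proposition \ref{prop:modulus}.

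(2) For every norm there is a solution $u\in C(\overline\Omega)$ satisfying \eqref{eq:modulus} (Theorem \ref{thm:existence}). It is the only solution if and only if it has no \emph{facet point} (Theorem \ref{thm:criterion}). This is a point near which $u$ is monotone in the order defined by a facet of $B_\phi$, strictly so at the point itself. If $B_\phi$ has a facet, such points occur already for linear data.

These statements are optimal. When $\Omega$ is a ball, equality in \eqref{eq:modulus} occurs for every norm (Example \ref{ex:sharp}). When $\Omega$ is not strictly convex, some norm and some smooth datum admit no continuous solution (Proposition \ref{prop:necessity}).

Let us compare this with what is known in higher dimensions. The Euclidean case is due to Sternberg, Williams and Ziemer \cite{SWZ}. Jerrard, Moradifam and Nachman \cite{JMN} proved existence under a barrier condition, and uniqueness for smooth uniformly convex integrands, using the regularity of minimal boundaries and a strong maximum principle. Existence for strictly convex norms is treated in \cite{Gor2} and in the monograph \cite{GM}. Meyer \cite{Mey} allows rough data, for norms of class $C^2$. None of the theorems just mentioned applies to a crystalline norm on a ball. The optimal transport approach of \cite{DS} needs no smoothness to give existence, but is planar.

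The closest result to the uniqueness in (1) is that of Lledos \cite{Lle}. He proved uniqueness of uniformly continuous minimizers of $\int_\Omega\varphi(\nabla u)+\lambda u$ when the convex function $\varphi$ is not affine on any open set, which for a norm means that $B_\phi$ has no facets. This hypothesis, and the idea of combining it with translation invariance, are therefore not new. In (1) we work with arbitrary $BV$ minimizers, whose continuity is part of the conclusion. The criterion in (2) deals with the norms which that hypothesis excludes, among them all crystalline norms. For continuous $W^{1,1}$ minimizers of convex, mainly superlinear, functionals see Bousquet \cite{Bou}.

Section 2 fixes the notation. Section 3 contains our two tools: cutting minimizers by half-spaces and averaging their translates. Parts (1) and (2) are proved in Sections 4 and 5 respectively. Section 6 gives a consequence for discontinuous data. We never use regularity theory for minimal sets.

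\section{Preliminaries}

Throughout, $N\ge2$ and $\phi$ is a norm on $\R^N$, with $\lambda|\xi|\le\phi(\xi)\le\Gamma|\xi|$ for some $\lambda,\Gamma>0$. Open Euclidean balls are denoted by $B(x,r)$. We write $u\wedge v=\min(u,v)$, $u\vee v=\max(u,v)$ and, for $h\in\R^N$, $u_h(x)=u(x+h)$. A modulus of continuity is a continuous nondecreasing function $\omega:[0,\infty)\to[0,\infty)$ with $\omega(0)=0$.

\subsection{Anisotropic total variation and faces of the unit ball}

For $U$ open and $u\in BV(U)$, let $\nu^u=dDu/d|Du|$ and $|Du|_\phi=\phi(\nu^u)|Du|$. The functional $u\mapsto\int_U|Du|_\phi=\int_U\phi(Du)$ is convex and lower semicontinuous in $L^1(U)$, see \cite{AB,AFP}. It satisfies
\begin{equation}\label{eq:submodular}
\int_U|D(u\wedge v)|_\phi+\int_U|D(u\vee v)|_\phi\le\int_U|Du|_\phi+\int_U|Dv|_\phi .
\end{equation}
Indeed, this is an equality in $W^{1,1}(U)$, and the general case follows by strict approximation and lower semicontinuity.

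\begin{definition}
Let $W=\{p\in\R^N: p\cdot\xi\le\phi(\xi)\text{ for all }\xi\}$ be the dual unit ball. For $p\in W$ set
$$K_p=\{\xi\in\R^N:\phi(\xi)=p\cdot\xi\},\qquad K_p^*=\{y\in\R^N: y\cdot\xi\ge0\text{ for all }\xi\in K_p\}.$$
We call $K_p$ a \emph{facet cone} if it has nonempty interior.
\end{definition}

Each $K_p$ is a closed convex cone containing no line, and every vector lies in some $K_p$. The facet cones are the cones over the facets of $B_\phi$. Thus $B_\phi$ has no facets exactly when $\phi$ is not affine on any nonempty open set.

Let $K=K_p$ and $u\in BV(U)$. We say that \emph{$Du\in K$ in $U$} if $\nu^u\in K$ holds $|Du|$-a.e. in $U$. Since $K^{**}=K$ and $p\cdot\xi\le\phi(\xi)$, this is equivalent to each of the following conditions:
\begin{itemize}
\item[(K1)] $y\cdot Du\ge0$ in $U$ for every $y\in K^*$;
\item[(K2)] $\int\zeta\,dDu\in K$ for every nonnegative $\zeta\in C_c^\infty(U)$;
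\item[(K3)] $\int_U|Du|_\phi=p\cdot Du(U)$.
\end{itemize}
For convex $U$ and continuous $u$, condition (K1) says that $u(x+y)\ge u(x)$ whenever $y\in K^*$ and $x,x+y\in U$. If $K$ is not a facet cone, then it lies in a hyperplane $e^\perp$ with $e\neq0$, and $Du\in K$ implies $e\cdot Du=0$.

\begin{lemma}\label{lem:cone}
If $\xi_1,\xi_2,\ldots\in\R^N$ satisfy $\phi(\xi_1+\dots+\xi_k)=\phi(\xi_1)+\dots+\phi(\xi_k)$ for every $k$, then all the $\xi_i$ lie in one cone $K_p$.
\end{lemma}

\begin{proof}
Choose $p_k\in W$ with $\xi_1+\dots+\xi_k\in K_{p_k}$. The nonnegative numbers $\phi(\xi_i)-p_k\cdot\xi_i$, $i\le k$, add up to zero, so they vanish. Take for $p$ a cluster point of $(p_k)$.
\end{proof}

\subsection{$\phi$-least gradient functions}

\begin{definition}
A function $u\in BV(U)$ is of \emph{$\phi$-least gradient} in $U$ if $\int_U|Du|_\phi\le\int_U|D(u+w)|_\phi$ for all $w\in BV(U)$ with compact support in $U$. For $u\in BV_{loc}(U)$ we require this in every open $U'\Subset U$. A set $E$ is \emph{$\phi$-minimal} if $\chi_E$ is of $\phi$-least gradient.
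\end{definition}

This property is preserved under restriction to open subsets, translations, addition of constants and change of sign. The next fact is \cite[Theorem 3.19]{Maz} for bounded Lipschitz sets, and extends to all open sets by exhaustion.

\begin{proposition}\label{prop:levels}
If $u$ is of $\phi$-least gradient in $U$, then $\{u>t\}$ is $\phi$-minimal in $U$ for almost every $t\in\R$.
\end{proposition}

Let $\Omega$ be a bounded open set with Lipschitz boundary, outer normal $\nu^\Omega$ and trace operator $T$. For $f\in L^1(\partial\Omega)$ the relaxed functional is
$$F_f(v)=\int_\Omega|Dv|_\phi+\int_{\partial\Omega}\phi(\nu^\Omega)|Tv-f|\,d\Hd ,$$
extended by $+\infty$ outside $BV(\Omega)$. It is lower semicontinuous in $L^1(\Omega)$, see \cite{Maz}, and its sublevel sets are bounded in $BV(\Omega)$. Hence its minimizers form a nonempty compact subset of $L^1(\Omega)$. They are of $\phi$-least gradient. If one of them has trace $f$, then the solutions of Problem \eqref{problem} are precisely the minimizers of $F_f$ with trace $f$.

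\begin{lemma}\label{lem:calibration}
Let $b\in BV(\Omega)$ and $Db\in K_p$ in $\Omega$. Then $b$ minimizes $F_{Tb}$, and every minimizer $v$ of $F_{Tb}$ satisfies $Dv\in K_p$ in $\Omega$.
\end{lemma}

\begin{proof}
Since $|p\cdot\xi|\le\phi(\xi)$, the Gauss--Green formula gives, for every $v\in BV(\Omega)$,
$$F_{Tb}(v)\ge p\cdot Dv(\Omega)+\int_{\partial\Omega}(p\cdot\nu^\Omega)(Tb-Tv)\,d\Hd=p\cdot Db(\Omega)=F_{Tb}(b).$$
If equality holds, then $v$ satisfies (K3).
\end{proof}

We call $\Omega$ \emph{strictly convex} if it is open, bounded and convex, and $\partial\Omega$ contains no line segment. An \emph{inner normal} at $x_0\in\partial\Omega$ is any unit vector $n$ with $n\cdot(x-x_0)\ge0$ for all $x\in\Omega$.

\begin{definition}\label{def:sigma}
For strictly convex $\Omega$ and $r\ge0$ let
$$\sigma(r)=\max\{|x-x_0|:\ x_0\in\partial\Omega,\ n\text{ an inner normal at }x_0,\ x\in\overline\Omega,\ n\cdot(x-x_0)\le r\}.$$
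\end{definition}

The function $\sigma$ is a modulus of continuity. Indeed, it is nondecreasing, and $\sigma(r)/r$ is nonincreasing by convexity of $\Omega$, so $\sigma$ is continuous on $(0,\infty)$. If $\sigma(0^+)>0$, then by compactness some supporting hyperplane contains two points of $\overline\Omega$, contrary to strict convexity.

For a ball of radius $R$ we have $\sigma(r)=\sqrt{2Rr}$ for $r\le2R$. If $\Omega$ is uniformly convex as in \cite{Gor}, that is, enclosed at each boundary point by a copy of the paraboloid $\{x_N\ge a|x'|^2\}$ with vertex there and any inner normal as axis, then $\sigma(r)^2\le(\diam\Omega+1/a)\,r$.

\section{Operations on minimizers}

In this section the norm is arbitrary.

\subsection{Cutting by half-spaces}

For strictly convex norms, cutting off a cap strictly lowers the energy, and this is how the boundary values are controlled in \cite{Gor2}. In general the energy only does not increase. This suffices to produce one minimizer which behaves well at the boundary.

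\begin{lemma}\label{lem:cut}
Let $\Omega$ be a bounded open set with Lipschitz boundary, let $f\in L^1(\partial\Omega)$, and let $v$ minimize $F_f$. Suppose that $H$ is an open half-space and $f\le t$ a.e. on $H\cap\partial\Omega$. Then the function $v'$ equal to $v\wedge t$ in $\Omega\cap H$ and to $v$ in $\Omega\setminus H$ also minimizes $F_f$.
\end{lemma}

\begin{proof}
Write $H=\{\ell<0\}$ with $\ell$ affine and put $b_k=t+(k^2\ell+k)^+$. Then $b_k\ge t$, $b_k\to t$ in $H$ and $b_k\to+\infty$ outside $H$. The gradient of $b_k$ has a fixed direction, so $b_k$ minimizes $F_{b_k}$ by Lemma \ref{lem:calibration}. Let $f_k=f\wedge b_k$. As $f_k\le b_k$, on $\partial\Omega$ we have
$$|Tv\wedge b_k-f_k|+|Tv\vee b_k-b_k|=|Tv-f_k|.$$
Together with \eqref{eq:submodular} this gives $F_{f_k}(v\wedge b_k)+F_{b_k}(v\vee b_k)\le F_{f_k}(v)+F_{b_k}(b_k)$. Hence $F_{f_k}(v\wedge b_k)\le F_{f_k}(v)$, and so
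$$F_f(v\wedge b_k)\le F_f(v)+2\Gamma\|(f-b_k)^+\|_{L^1(\partial\Omega)}.$$
By dominated convergence the last term tends to zero and $v\wedge b_k\to v'$ in $L^1(\Omega)$. Lower semicontinuity gives $F_f(v')\le F_f(v)$.
\end{proof}

\begin{proposition}\label{prop:boundary}
Let $\Omega$ be strictly convex, let $f\in L^1(\partial\Omega)$, let $v$ minimize $F_f$ and let $r_0>0$. There is a minimizer $\widetilde v$ of $F_f$, equal to $v$ a.e. in $\{x\in\Omega:\dist(x,\partial\Omega)\ge r_0\}$, such that for all $x_0\in\partial\Omega$ and $0<r\le r_0$
\begin{equation}\label{eq:caps}
\essinf_{\partial\Omega\cap\overline B(x_0,\sigma(r))}f\ \le\ \widetilde v\ \le\esssup_{\partial\Omega\cap\overline B(x_0,\sigma(r))}f\qquad\text{a.e. in }\Omega\cap B(x_0,r).
\end{equation}
In particular, $\widetilde v$ has essential limit $f(x_0)$ at every continuity point $x_0$ of $f$.
\end{proposition}

\begin{proof}
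Consider the half-spaces $H=\{x: n\cdot(x-x_0)<r\}$, where $x_0\in\partial\Omega$, $n$ is an inner normal at $x_0$ and $0<r\le r_0$. We have $B(x_0,r)\subset H$ and $H\cap\overline\Omega\subset\overline B(x_0,\sigma(r))$. All points of $H\cap\Omega$ are at distance less than $r_0$ from $\partial\Omega$. For $t\in\mathbb Q$ call $(H,t)$ an upper pair if $f\le t$ a.e. on $H\cap\partial\Omega$, and a lower pair if $f\ge t$ a.e. there.

For each $t\in\mathbb Q$ choose countably many upper pairs $(H,t)$ whose half-spaces have the same union as those of all upper pairs with this $t$. Apply Lemma \ref{lem:cut} to the chosen pairs, one after another. We obtain a nonincreasing sequence of minimizers, which by compactness converges in $L^1(\Omega)$ to a minimizer. The limit is at most $t$ a.e. in $H\cap\Omega$ for every upper pair $(H,t)$.

Starting from this limit, treat the lower pairs in the same way, with signs reversed, and call the result $\widetilde v$. The upper bounds survive. Indeed, let $(H_1,t_1)$ be an upper pair and $(H_2,t_2)$ a lower pair with $H_1\cap H_2\cap\Omega\ne\emptyset$. As $N\ge2$, the open convex set $H_1\cap H_2$ is unbounded. So it meets $\partial\Omega$ in a nonempty relatively open set, and $t_2\le t_1$. This proves \eqref{eq:caps}.
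\end{proof}

\subsection{Averaging of translates}

Let $U$ be open and bounded, let $S\subset U$ be compact, and let $u\in BV(U)$ be of $\phi$-least gradient. Define
$$\M_S(u)=\Big\{m\in BV(U):\ m=u\text{ a.e. in }U\setminus S,\quad\int_U|Dm|_\phi\le\int_U|Du|_\phi\Big\}.$$
Every $m\in\M_S(u)$ has the same energy as $u$, is of $\phi$-least gradient, and satisfies $\M_S(m)=\M_S(u)$. The set $\M_S(u)$ is convex and closed in $L^1(U)$. It is also compact, because the functions $m-u$ are supported in $S$ and have uniformly bounded total variation.

\begin{lemma}\label{lem:lattice}
Let $u,v\in BV(U)$ be of $\phi$-least gradient, with $u\le v$ a.e. in $U\setminus S$. Then $u\wedge v\in\M_S(u)$ and $u\vee v\in\M_S(v)$. In particular, $\M_S(u)$ is closed under $\wedge$ and $\vee$.
\end{lemma}

\begin{proof}
Outside $S$ we have $u\wedge v=u$ and $u\vee v=v$. So the energies of $u\wedge v$ and $u\vee v$ are at least those of $u$ and $v$ respectively. By \eqref{eq:submodular} both inequalities are equalities.
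\end{proof}

The next proposition is the key to both uniqueness theorems. Note that $A$ need not be open, and that the radius $\varepsilon$ in the conclusion does not depend on the point.

\begin{proposition}\label{prop:key}
Let $A\subset U$ be measurable, let $\varepsilon>0$, and let $g_1,g_2\in BV(V)$, where $V$ is an open set containing $A+B(0,\varepsilon)$. Suppose that for $j=1,2$ and all $|h|<\varepsilon$ the translate $(g_j)_h$ agrees a.e. in $A$ with some element of $\M_S(u)$. Then for almost every $x\in A$ there is $p\in W$ such that
$$Dg_1\in K_p\quad\text{and}\quad Dg_2\in K_p\qquad\text{in }B(x,\varepsilon).$$
\end{proposition}

\begin{proof}
Step 1. Let $\rho\in C_c^\infty(B(0,\varepsilon))$ be a probability density. Extend $g_j$ by zero and put $g_j^\rho(x)=\int\rho(h)g_j(x+h)\,dh$. This function is smooth, and
\begin{equation}\label{eq:mollified}
\nabla g_j^\rho(x)=\int_V\rho(y-x)\,dDg_j(y)\qquad\text{for }x\in A.
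\end{equation}
The restrictions to $A$ of the elements of $\M_S(u)$ form a compact convex subset of $L^1(A)$. It contains all $(g_j)_h$ with $|h|<\varepsilon$. By the Hahn--Banach and Fubini theorems it contains their average $g_j^\rho$.

Step 2. Let $\rho$ run through a countable set of such densities, dense among them in the uniform norm. List the resulting functions $g_1^\rho,g_2^\rho$ as $\psi_1,\psi_2,\ldots$, and choose $m_i\in\M_S(u)$ with $m_i=\psi_i$ a.e. in $A$. Let $\nabla m_i$ be the density of the absolutely continuous part of $Dm_i$. It equals a.e. the approximate differential of $m_i$, and the approximate differentials of two functions agree a.e. on the set where the functions agree \cite[Theorem 3.83 and Proposition 3.73]{AFP}. Hence $\nabla m_i=\nabla\psi_i$ a.e. in $A$.

Step 3. For every $k$ the measure $\sum_{i\le k}|Dm_i|_\phi-|D\sum_{i\le k}m_i|_\phi$ is nonnegative. Its total mass is zero, since $\frac1k\sum_{i\le k}m_i\in\M_S(u)$. So it vanishes, and its absolutely continuous part gives
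$$\phi\Big(\sum_{i\le k}\nabla\psi_i(x)\Big)=\sum_{i\le k}\phi(\nabla\psi_i(x))\qquad\text{for a.e. }x\in A\text{ and all }k.$$
For such $x$, Lemma \ref{lem:cone} provides $p$ with $\nabla\psi_i(x)\in K_p$ for all $i$. As $K_p$ is a closed cone, \eqref{eq:mollified} and density show that $g_1$ and $g_2$ satisfy (K2) in $B(x,\varepsilon)$.
\end{proof}

\section{Unit ball without facets}

In this section we first prove a comparison principle, which gives uniqueness. We then apply it to a solution and its translates to obtain continuity.

\subsection{Existence and uniqueness of minimizers}

For a measurable set $E$, let $\spt E$ be the set of $x\in\R^N$ such that $|E\cap B(x,r)|>0$ for all $r>0$. It is closed and contains almost all of $E$.

\begin{proposition}\label{prop:sets}
Suppose that $B_\phi$ has no facets. Let $\Omega$ be open and bounded, and let $E_1,E_2\subset\Omega$ be $\phi$-minimal in $\Omega$. If $\spt E_1\cap\spt(\Omega\setminus E_2)\cap\partial\Omega=\emptyset$, then $|E_1\setminus E_2|=0$.
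\end{proposition}

\begin{proof}
Let $X=\spt E_1$ and $Y=\spt(\Omega\setminus E_2)$, so that $X\cap Y$ is a compact subset of $\Omega$. The set $A=(E_1\setminus E_2)\cap X\cap Y$ differs from $E_1\setminus E_2$ by a null set. Suppose that $|A|>0$.

Step 1. Choose open sets with $X\cap Y\subset U\Subset V\Subset\Omega$. By compactness, for small $\varepsilon>0$ we have $U+B(0,\varepsilon)\subset V$ and
$$S=\{x:\dist(x,X)\le\varepsilon,\ \dist(x,Y)\le\varepsilon\}\subset U.$$
Put $u=\chi_{E_1}$ and $v=\chi_{E_2}$, and let $|h|,|h'|<\varepsilon$. The functions $u_h$ and $v_{h'}$ are of $\phi$-least gradient in $U$. At almost every point of $U\setminus S$ either $u_h=0$ or $v_{h'}=1$, so $u_h\le v_{h'}$ there.

Lemma \ref{lem:lattice} gives $u\wedge v_h\in\M_S(u)$ and $u_h\vee v\in\M_S(v)$. The latter function is of $\phi$-least gradient and is at least $u$ outside $S$. A second application of the lemma gives $u\wedge(u_h\vee v)\in\M_S(u)$. In $A$ we have $u=1$ and $v=0$, and therefore
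$$u\wedge v_h=v_h,\qquad u\wedge(u_h\vee v)=u_h\qquad\text{in }A.$$

Step 2. Thus Proposition \ref{prop:key} applies with $g_1=u$ and $g_2=v$. No $K_p$ is a facet cone, so for almost every $x\in A$ there is $e\ne0$ with $e\cdot Du=e\cdot Dv=0$ in $B(x,\varepsilon)$. In this ball $u$ and $v$, and hence also $\chi_A=u(1-v)$, agree a.e. with functions constant on lines parallel to $e$.

Let $x_0$ be a point of the compact set $\spt A$ farthest from the origin. Since $|A\cap B(x_0,\varepsilon)|>0$, we can choose $x$ as above with $x_0\in B(x,\varepsilon)$. Then $x_0\pm\tau e\in\spt A$ for small $\tau>0$. One of these two points is farther from the origin than $x_0$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:comparison}
Suppose that $B_\phi$ has no facets. Let $\Omega\subset\R^N$ be any bounded open set and let $u,v\in BV_{loc}(\Omega)$ be of $\phi$-least gradient. If
$$\esslimsup_{\Omega\ni x\to x_0}u(x)\le\essliminf_{\Omega\ni x\to x_0}v(x)\qquad\text{for every }x_0\in\partial\Omega,$$
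then $u\le v$ a.e. in $\Omega$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:levels} there is a countable dense set of levels at which the superlevel sets of both functions are $\phi$-minimal. Take two such levels $s<t$ and a point $x_0\in\partial\Omega$. If the upper limit of $u$ at $x_0$ is less than $t$, then $x_0\notin\spt\{u>t\}$. Otherwise the lower limit of $v$ exceeds $s$, and $x_0\notin\spt\{v\le s\}$. By Proposition \ref{prop:sets} the set $\{u>t\}\cap\{v\le s\}$ is null. Countably many of these sets cover $\{u>v\}$.
\end{proof}

\begin{theorem}\label{thm:nofacets}
Suppose that $B_\phi$ has no facets, $\Omega\subset\R^N$ is strictly convex and $f\in C(\partial\Omega)$. Then $F_f$ has exactly one minimizer $u$, and $u$ is the unique solution of Problem \eqref{problem}. If $u'$ is the solution for $f'\in C(\partial\Omega)$, then $u-u'\le\max_{\partial\Omega}(f-f')$ a.e. in $\Omega$.
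\end{theorem}

\begin{proof}
By Proposition \ref{prop:boundary} some minimizer $u$ has essential limit $f(x_0)$ at every $x_0\in\partial\Omega$. In particular $Tu=f$. Let $v$ be any minimizer and let $r_0>0$. The function $\widetilde v$ of Proposition \ref{prop:boundary} has the same boundary limits, so $\widetilde v=u$ by Theorem \ref{thm:comparison}. Hence $v=u$ a.e. where $\dist(x,\partial\Omega)\ge r_0$, and $r_0$ is arbitrary. For the last claim, compare $u$ with $u'+\max(f-f')$.
\end{proof}

\begin{example}
Let $\phi(\xi)=(\xi_1^2+\xi_2^2)^{1/2}+|\xi_3|$ on $\R^3$. The unit ball is a double cone, and its boundary is a union of line segments. It has no facets, so solutions are unique for all continuous data. Thus the planar fact that a segment in $\partial B_\phi$ destroys uniqueness \cite[Section 5]{Gor} does not persist in higher dimensions.
\end{example}

\subsection{Regularity of minimizers}

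We pass from the boundary to the interior by the classical translation argument of Haar and Rad\'o; see \cite{MT} for its Sobolev version.

\begin{lemma}\label{lem:haar}
Suppose that $B_\phi$ has no facets. Let $u$ be of $\phi$-least gradient in a bounded open set $\Omega$, let $f\in C(\partial\Omega)$, and let $\overline\omega$ be a modulus of continuity. Assume that $|u-f(x_0)|\le\overline\omega(r)$ a.e. in $\Omega\cap B(x_0,r)$ for all $x_0\in\partial\Omega$ and $r>0$. Then $u$ has a representative in $C(\overline\Omega)$ with modulus of continuity $\overline\omega$.
\end{lemma}

\begin{proof}
Fix $h$. Both $u$ and $u_h$ are of $\phi$-least gradient in $\Omega'=\Omega\cap(\Omega-h)$. If $x_0\in\partial\Omega'$, then $x_0\in\partial\Omega$ or $x_0+h\in\partial\Omega$. In the first case $u$ has essential limit $f(x_0)$ at $x_0$, and the upper limit of $u_h$ is at most $f(x_0)+\overline\omega(|h|)$. In the second case $u_h$ has essential limit $f(x_0+h)$ at $x_0$, and the lower limit of $u$ is at least $f(x_0+h)-\overline\omega(|h|)$.

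By Theorem \ref{thm:comparison}, $u_h\le u+\overline\omega(|h|)$ a.e. in $\Omega'$. Averaging over small balls, we get $u(y)-u(x)\le\overline\omega(|x-y|)$ for any two Lebesgue points $x,y$ of $u$. The claim follows.
\end{proof}

\begin{proposition}\label{prop:modulus}
In Theorem \ref{thm:nofacets}, let $\omega$ be a modulus of continuity of $f$. Then $u\in C(\overline\Omega)$ and $u$ satisfies \eqref{eq:modulus}.
\end{proposition}

\begin{proof}
Being the only minimizer, $u$ satisfies \eqref{eq:caps} for all $r>0$. Apply Lemma \ref{lem:haar} with $\overline\omega=\omega\circ\sigma$.
\end{proof}

In particular, the H\"older exponents of the Euclidean case \cite{SWZ} remain valid.

\begin{corollary}\label{cor:holder}
Assume in addition that $\sigma(r)\le Cr^{1/2}$, and let $\alpha\in(0,1]$. If $f\in C^{0,\alpha}(\partial\Omega)$, then $u\in C^{0,\alpha/2}(\overline\Omega)$. If $f\in C^{1,\alpha}(\R^N)$, then $u\in C^{0,(1+\alpha)/2}(\overline\Omega)$. The bounds do not depend on $\phi$.
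\end{corollary}

\begin{proof}
The first claim is \eqref{eq:modulus}. For the second let $\gamma=(1+\alpha)/2$, let $n$ be an inner normal at $x_0\in\partial\Omega$, and put $s(x)=n\cdot(x-x_0)$. Since $|x-x_0|\le\sigma(s(x))$, there is $L=L(C,f)$ such that for $x\in\partial\Omega$ and $r>0$
$$|f(x)-f(x_0)-\nabla f(x_0)\cdot(x-x_0)|\le Ls(x)^\gamma\le L\big(r^\gamma+r^{\gamma-1}s(x)\big).$$
This places $f$ between two affine functions. By Lemma \ref{lem:calibration} and Theorem \ref{thm:comparison}, $u$ lies between them in $\Omega$. So Lemma \ref{lem:haar} applies with $\overline\omega(r)=\|\nabla f\|_\infty r+2Lr^\gamma$.
\end{proof}

\section{Arbitrary unit ball}

We now allow $B_\phi$ to have facets. We prove existence of a continuous solution, then characterize uniqueness, and finally show that strict convexity of $\Omega$ is necessary. The approximation in the first proof is the one used in \cite{Gor}.

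\begin{theorem}\label{thm:existence}
Let $\phi$ be any norm on $\R^N$, let $\Omega\subset\R^N$ be strictly convex, and let $f\in C(\partial\Omega)$ have modulus of continuity $\omega$. Then Problem \eqref{problem} has a solution $u\in C(\overline\Omega)$ which minimizes $F_f$ and satisfies \eqref{eq:modulus}. Corollary \ref{cor:holder} also holds for this solution.
\end{theorem}

\begin{proof}
A sum of two convex functions is affine on a ball only if both are. So the unit ball of $\phi_k=\phi+\frac1k|\cdot|$ has no facets. Let $F_f^k$ be the relaxed functional for $\phi_k$ and let $u^k$ be its minimizer. All $u^k$ equal $f$ on $\partial\Omega$ and satisfy \eqref{eq:modulus}. Hence a subsequence converges uniformly to some $u$, which inherits the boundary values and the estimates. For every $v\in BV(\Omega)$,
$$\int_\Omega|Du^k|_\phi\le F_f^k(u^k)\le F_f^k(v)\to F_f(v).$$
By lower semicontinuity $u\in BV(\Omega)$ and $F_f(u)=\int_\Omega|Du|_\phi\le F_f(v)$.
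\end{proof}

\begin{example}\label{ex:sharp}
Estimate \eqref{eq:modulus} cannot be improved for any norm. Let $n$ minimize $\phi$ on the Euclidean unit sphere. Then $p=\phi(n)n\in W$ and $K_p=[0,\infty)n$. Take $\Omega=B(0,R)$, $x_0=-Rn$ and a concave modulus $\omega$. The datum $f(x)=\omega(|x-x_0|)$ has modulus $\omega$, and it is the trace of
$$u(x)=\omega\Big(\sqrt{2R\,n\cdot(x-x_0)}\Big).$$
By Lemma \ref{lem:calibration}, $u$ is a solution, and every solution is a function of $n\cdot x$, hence equals $u$. For $0\le r\le2R$ we have $u(x_0+rn)-u(x_0)=\omega(\sigma(r))$.
\end{example}

We come to uniqueness.

\begin{definition}
Let $u\in C(\Omega)$. A point $x_0\in\Omega$ is a \emph{facet point} of $u$ if there are a facet cone $K$, a ball $B(x_0,r)\subset\Omega$ and a choice of $\bar u\in\{u,-u\}$ such that
$$\bar u(x+y)\ge\bar u(x)\qquad\text{whenever }y\in K^*\text{ and }x,\,x+y\in B(x_0,r),$$
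with strict inequality if $x=x_0$ and $y\ne0$.
\end{definition}

For the $l_1$ norm the facet cones are the orthants. In this case the definition says that, up to reflections of the coordinates and the sign of $u$, the function $u$ is nondecreasing in each variable near $x_0$, and $u(x_0+\tau e_i)>u(x_0)$ for all $i$ and all small $\tau>0$.

\begin{lemma}\label{lem:perturb}
Let $u\in C(\overline\Omega)$ be a solution of Problem \eqref{problem} with a facet point $x_0$. Then there are infinitely many continuous solutions, and a solution with a jump discontinuity, which agree with $u$ outside any given neighbourhood of $x_0$.
\end{lemma}

\begin{proof}
We may assume that $\bar u=u$, $x_0=0$ and $u(0)=0$. Write $K=K_p$ and let $B=B(0,r')$ with any $r'\in(0,r)$. By compactness there is $\delta>0$ such that $u>\delta$ on $K^*\cap\partial B$. Let $g$ be one of the functions
$$\tau-L\dist(\cdot,K^*)\quad(0<\tau\le\delta),\qquad\delta\chi_{K^*}+\big(\min_{\overline B}u\big)\chi_{\R^N\setminus K^*}.$$
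If $L$ is large, then $g\le u$ at all points of $B$ near $\partial B$. Since $K^*+K^*\subset K^*$, we have $g(x+y)\ge g(x)$ for $y\in K^*$.

Let $v=u\vee g$ in $B$ and $v=u$ elsewhere. Then $v-u$ is a $BV$ function with compact support in $B$, and both $u$ and $v$ satisfy (K1) in $B$. By (K3),
$$\int_B|Dv|_\phi=p\cdot Dv(B)=p\cdot Du(B)=\int_B|Du|_\phi,$$
so $v$ is a solution. For the first choice of $g$ it is continuous and $v(0)=\tau$. For the second it jumps across $\partial K^*$ near the origin; here $K^*\ne\R^N$, and $K^*$ has nonempty interior because $K$ contains no line.
\end{proof}

Related planar perturbations appear in \cite[Section 5]{Gor}. The next theorem shows that this local mechanism is the only cause of non-uniqueness.

\begin{theorem}\label{thm:criterion}
Let $\phi$ be any norm on $\R^N$, let $\Omega\subset\R^N$ be strictly convex and let $f\in C(\partial\Omega)$. Let $u\in C(\overline\Omega)$ be a solution of Problem \eqref{problem}. The following are equivalent:
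\begin{itemize}
\item[(a)] $u$ is the only minimizer of $F_f$;
\item[(b)] $u$ is the only solution of Problem \eqref{problem};
\item[(c)] $u$ is the only solution in $C(\overline\Omega)$;
\item[(d)] $u$ has no facet point.
\end{itemize}
\end{theorem}

\begin{proof}
By Theorem \ref{thm:existence} every solution minimizes $F_f$, so (a)$\Rightarrow$(b)$\Rightarrow$(c). Lemma \ref{lem:perturb} gives (c)$\Rightarrow$(d). Suppose now that $v\ne u$ minimizes $F_f$. We have to find a facet point of $u$. Changing the signs of $u$, $v$ and $f$ if necessary, we may assume that $|\{v>u\}|>0$. By Proposition \ref{prop:boundary} with a small $r_0$, we may also assume that $v-u$ has essential limit zero at every point of $\partial\Omega$.

Step 1. \emph{A continuous perturbation.} Fix $c>0$ with $|\{v>u+2c\}|>0$. Choose $d>0$ so that $v\le u+c/2$ a.e. where $\dist(x,\partial\Omega)<3d$, and $|u(x)-u(y)|\le c/2$ for $|x-y|\le d$. Set
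$$U=\{x\in\Omega:\dist(x,\partial\Omega)>d\},\qquad S=\{x\in\Omega:\dist(x,\partial\Omega)\ge2d\}.$$
From now on we work in $U$ and write $\M=\M_S(u)$. For $|h|<d$ we have $v_h-c\le u$ a.e. in $U\setminus S$, so $u\vee(v_h-c)\in\M$ by Lemma \ref{lem:lattice}. As $\M$ is closed and convex, it contains the average of these functions over $h\in B(0,d)$. This average is $u+w$, where
$$w(x)=\frac1{|B(0,d)|}\int_{B(0,d)}\big(v(x+h)-c-u(x)\big)^+\,dh.$$
The function $w\ge0$ is continuous, because $u$ is continuous and translations are continuous in $L^1$. It vanishes outside $S$ and is positive at every density point of $\{v>u+2c\}$.

Step 2. \emph{Finitely many cones.} Choose $\kappa>0$ so that the open set $A=\{w>2\kappa\}$ is nonempty. Choose $\varepsilon\in(0,d)$ so that $|u_h-u|\le\kappa$ in $U$ for $|h|<\varepsilon$. For such $h$ we have $u+w\le u_h+\kappa$ outside $S$, so $(u+w)\wedge(u_h+\kappa)\in\M$ by Lemma \ref{lem:lattice}. In $A$ this function equals $u_h+\kappa$.

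By Proposition \ref{prop:key} with $g_1=g_2=u+\kappa$, for almost every $x\in A$ there is $p$ with $Du\in K_p$ in $B(x,\varepsilon)$. These points $x$ are dense in the compact set $\overline A$. So there are $x_1,\dots,x_J\in A$ and $p_1,\dots,p_J\in W$ such that
$$A\subset\bigcup_{j=1}^JB(x_j,\varepsilon/2),\qquad Du\in K_{p_j}\text{ in }B(x_j,\varepsilon).$$

Step 3. \emph{Reduction to one cone.} Let $a=u+w-2\kappa$. This function is of $\phi$-least gradient in $U$, and $a\le u_h$ outside $S$ for all $|h|<\varepsilon$. By Lemma \ref{lem:lattice}, $m_0=u\vee a$ belongs to $\M$; note that $\{m_0>u\}=A$. By the same lemma $a\wedge u_h$ is of $\phi$-least gradient. It is at most $u$ outside $S$, so one more application gives
\begin{equation}\label{eq:median}
m_0\wedge(u\vee u_h)=u\vee(a\wedge u_h)\in\M\qquad\text{for }|h|<\varepsilon.
\end{equation}
For $x\in U$ define
$$\psi_j(x)=\max\{u(x-y):\ y\in K_{p_j}^*,\ |y|\le\varepsilon/2\}.$$
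This function is continuous and $\psi_j\ge u$. By Step 2 and (K1), $\psi_j=u$ in $B(x_j,\varepsilon/2)$. The function $m_0\wedge\psi_j$ is the supremum of countably many of the functions \eqref{eq:median}. Since $\M$ is closed under $\vee$ and under $L^1$ limits, $m_0\wedge\psi_j\in\M$. Consequently
$$m_j=m_0\wedge\psi_1\wedge\dots\wedge\psi_j\in\M\qquad\text{for }j=1,\dots,J.$$

We have $m_0\ne u$ and $m_J=u$. Choose $j$ with $m_{j-1}\ne u$ and $m_j=u$, and write $z=m_{j-1}-u$, $p=p_j$, $K=K_p$. Then $z\ge0$ is continuous and supported in $S$, and $G=\{z>0\}$ is open and nonempty. As $m_{j-1}\wedge\psi_j=u$, we have $\psi_j=u$ in $G$. In other words, $u(x-y)\le u(x)$ for all $x\in G$ and $y\in K^*$ with $|y|\le\varepsilon/2$. By (K1), $Du\in K$ in $G$.

Step 4. \emph{The facet point.} For $t>0$ the closure of $\{z>t\}$ lies in $G$, so the coarea formula gives $|Dz|(U\setminus G)=0$. In particular $Dz(G)=Dz(U)=0$. Since $u+z\in\M$, it follows that
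$$\int_G|D(u+z)|_\phi=\int_G|Du|_\phi=p\cdot Du(G)=p\cdot D(u+z)(G).$$
By (K3), $D(u+z)\in K$ in $G$.

If $K$ were contained in a hyperplane $e^\perp$, then $z$ would be constant on every segment in $G$ parallel to $e$. This is impossible, because $G$ is bounded, $z>0$ in $G$ and $z=0$ on $\partial G$. So $K$ is a facet cone.

Take $q\in\inte K$ so small that $z(x)+q\cdot x$ attains its maximum over $\overline G$ at a point $x_0\in G$, and let $B(x_0,r)\subset G$. For $y\in K^*$ with $0<|y|<r$ we have $(u+z)(x_0+y)\ge(u+z)(x_0)$, and therefore
\begin{equation}\label{eq:strict}
u(x_0+y)-u(x_0)\ge z(x_0)-z(x_0+y)\ge q\cdot y>0.
\end{equation}
As $Du\in K$ in $B(x_0,r)$, the point $x_0$ is a facet point of $u$.
\end{proof}

\begin{corollary}
If the solution $u$ in Theorem \ref{thm:criterion} belongs to $C^1(\Omega)$, then it is unique if and only if $\nabla u$ takes no value in the interior of a facet cone.
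\end{corollary}

\begin{proof}
If $\nabla u(x_0)\in\inte K$ for a facet cone $K$, then the same holds near $x_0$, and $x_0$ is a facet point. Conversely, if $u$ is not unique, then \eqref{eq:strict} holds for $u$ or $-u$. It gives $\pm\nabla u(x_0)\in q+K\subset\inte K$, and $-K$ is a facet cone as well.
\end{proof}

\begin{corollary}\label{cor:dichotomy}
Let $\Omega\subset\R^N$ be strictly convex. The following are equivalent:
\begin{itemize}
\item[(a)] $B_\phi$ has no facets;
\item[(b)] Problem \eqref{problem} has a unique solution for every $f\in C(\partial\Omega)$;
\item[(c)] it has a unique solution for every linear $f$;
\item[(d)] for every $f\in C(\partial\Omega)$ all its solutions are continuous.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:nofacets} and Proposition \ref{prop:modulus}, (a) implies the other statements. If $q$ is an interior point of a facet cone, then $u(x)=q\cdot x$ is a solution for its own trace by Lemma \ref{lem:calibration}, and every point is a facet point of $u$. By Lemma \ref{lem:perturb}, statements (b), (c) and (d) fail.
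\end{proof}

It remains to examine the assumption on $\Omega$. For the Euclidean norm, positive mean curvature of $\partial\Omega$ suffices \cite{SWZ}, which for $N\ge3$ allows non-convex domains. No such weakening is possible in Theorem \ref{thm:existence}.

\begin{proposition}\label{prop:necessity}
Let $\Omega\subset\R^N$ be a bounded connected open set with Lipschitz boundary which is not strictly convex. Then there are a norm $\phi$ whose unit ball has no facets and a function $f\in C^\infty(\R^N)$ such that Problem \eqref{problem} has no solution in $C(\overline\Omega)$.
\end{proposition}

\begin{proof}
Step 1. We find an open convex set $C\subset\Omega$ and a segment in $\overline C$ which has a point $x_0\in\partial\Omega$ in its relative interior. If $\Omega$ is convex, take $C=\Omega$.

Otherwise, since any two points of $\Omega$ are joined by a polygonal line in $\Omega$, there are points $a,b,c$ with $[a,c]\cup[c,b]\subset\Omega$ and $[a,b]\not\subset\Omega$. Let $0<\varrho<\dist([a,c]\cup[c,b],\partial\Omega)$. By continuity there is $b'\in[c,b]$ with $\dist([a,b'],\R^N\setminus\Omega)=\varrho$. Let this distance be attained at $x'\in[a,b']$ and $x_0\in\partial\Omega$. By the choice of $\varrho$ we have $x'\ne a,b'$. Take $C=[a,b']+B(0,\varrho)$ and the segment $[a,b']+(x_0-x')$.

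Step 2. The line containing the segment does not meet $C$, as otherwise $x_0\in C$. An affine change of variables turns Problem \eqref{problem} into the same problem for another norm, and it preserves the absence of facets. So we may write $x=(x_1,x'',x_N)$ with $x''\in\R^{N-2}$ and assume that
$$x_0=0,\qquad[-e_1,e_1]\subset\overline C,\qquad\{(0,x'',1):|x''|\le1\}\subset C.$$
For $N=2$ the variable $x''$ is absent and $|x''|=0$. By convexity, $C$ contains every $x\in B(0,1/2)$ with $x_N>|x''|$. Hence $x_N\le|x''|$ on $\partial\Omega\cap B(0,1/2)$, and $\tau e_N\in\Omega$ for $0<\tau<1/2$.

Step 3. Take $f\in C_c^\infty(B(0,1/2))$ with $0\le f\le1=f(0)$, and set
$$\phi(\xi)=\max\big\{(\xi_1^2+\xi_N^2)^{1/2},\ |\xi|/2\big\},\qquad b_k(x)=\big(1+k(|x''|-x_N)\big)^+.$$
Neither function in the maximum is affine on an open set, so $B_\phi$ has no facets. We have $-e_N\in W$. Almost everywhere $\nabla b_k$ is zero or equals $k(0,\theta,-1)$ with $|\theta|\le1$, so $Db_k\in K_{-e_N}$. By Lemma \ref{lem:calibration}, $b_k$ is of $\phi$-least gradient, and by Step 2, $b_k\ge f$ on $\partial\Omega$.

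If $u\in C(\overline\Omega)$ were a solution, Theorem \ref{thm:comparison} would give $u\le b_k$ for all $k$. Then $u(\tau e_N)\le0$ for $0<\tau<1/2$, which contradicts $u(0)=1$.
\end{proof}

\section{Conclusion}

Proposition \ref{prop:boundary} does not require the datum to be continuous, so it has a further consequence. The following result was obtained in \cite{Gor2} in the plane, and in higher dimensions for strictly convex norms under the barrier condition.

\begin{theorem}
Let $\phi$ be any norm on $\R^N$ and let $\Omega\subset\R^N$ be strictly convex. If $f\in L^1(\partial\Omega)$ is continuous at $\Hd$-almost every point of $\partial\Omega$, then Problem \eqref{problem} has a solution.
\end{theorem}

\begin{proof}
The minimizer of $F_f$ given by Proposition \ref{prop:boundary} has essential limit $f(x_0)$ at almost every $x_0\in\partial\Omega$. Hence its trace is $f$.
\end{proof}

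Theorem \ref{thm:nofacets} does not extend to such data, since uniqueness then fails even for the Euclidean norm \cite{MRL}. Nor does it extend to general integrands depending on $x$: our proof rests on translation invariance, and \cite{JMN} contains counterexamples for weights of low regularity.

\end{document}
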